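# On the Completeness of Darboux–Bäcklund Transformation for DNLS Equation: Solutions with Rational Intensity and a New Class of Rogue Waves

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study all solutions of the derivative nonlinear Schrödinger (DNLS) system whose intensity $qr$ is rational in $x$. No assumption is made on the boundary values, the phase or the form of the time dependence. Every such solution with $qr\not\equiv0$ is shown to be a Darboux–Bäcklund transform of a seed that is linear times Gaussian. For the physical reduction $r=\bar q$ on the line we obtain a dichotomy. A regular solution is either a plane wave times a rational function of $(x,t)$, or it belongs to a new explicit family labelled by finite sets of positive integers. The new solutions are rogue waves on a decaying chirped background. They cannot be reached from the zero or plane wave seeds by a transformation of any order.

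PACS Number(s): 02.30.Ik, 05.45.Yv.

## 1 Introduction

The DNLS equation was integrated by Kaup and Newell$^{[1]}$, and many of its explicit solutions come from the Darboux–Bäcklund (DB) transformation of Imai$^{[2]}$ and Steudel$^{[3]}$. Zero and plane wave backgrounds carry algebraic solitons and rogue waves of every order$^{[4,5,6]}$, and rogue waves are also known on periodic waves$^{[7]}$. The analogous algebraic solitons of the massive Thirring model have recently been analysed rigorously$^{[8]}$. Similarity reduction to Painlevé IV gives further rational and rational-oscillatory solutions of NLS type systems$^{[9,10]}$. Chakraborty and Roy Chowdhury$^{[11]}$ sought rational and mixed rational-exponential solutions from constant and plane wave seeds, using a quadratic Darboux matrix and the method of Neugebauer and Meinel$^{[12]}$.

These works construct particular families. Here we ask which solutions with rational intensity exist at all, and whether the DB method finds them. Theorem 1 shows that it does, once the class of seeds is enlarged. Theorem 2 constructs a family of regular solutions which, to our knowledge, is new. Theorem 3 shows that on the line this family is exactly what lies beyond rational multiples of plane waves.

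The idea of deducing a Darboux transformation from trivial monodromy is due to Duistermaat and Grünbaum$^{[13]}$ and Oblomkov$^{[14]}$, who treated Schrödinger operators. We apply it to the Kaup–Newell problem, where the exponents at infinity depend on the eigenvalue.

## 2 Formulation

We consider the system of reference [11],
$$q_t+iq_{xx}+(q^2r)_x=0,\qquad r_t-ir_{xx}+(qr^2)_x=0. \tag{1}$$
All solutions are assumed analytic. A solution has **rational intensity** if $qr$ is a quotient of two polynomials in $x$ with coefficients analytic in $t$.

Equation (1) is the compatibility condition of $\Psi_x=M\Psi$, $\Psi_t=N\Psi$, where
$$M=J\lambda^2-R\lambda,\qquad N=2J\lambda^4-2R\lambda^3-qrJ\lambda^2+U\lambda, \tag{2}$$
$$J=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad R=\begin{pmatrix}0&q\\-r&0\end{pmatrix},\quad U=\begin{pmatrix}0&iq_x+q^2r\\ ir_x-qr^2&0\end{pmatrix}.$$
We call $(q,r)$ a **DB transform** of $(q_0,r_0)$ if some matrix $D$, polynomial in $\lambda$ with $\det D\not\equiv0$, satisfies
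$$D_x=MD-DM_0,\qquad D_t=ND-DN_0. \tag{3}$$
Since $M$ and $N$ are traceless, $\det D$ depends only on $\lambda$. We use the known transformation of even order in the following form.

**Proposition** ([2,3]; [4, Theorem 2]; [5, Proposition 1]). *Let $n$ be even, and let $\phi_1,\dots,\phi_n$ be nonzero eigenfunctions of $(q_0,r_0)$ at nonzero eigenvalues $\lambda_j$ with distinct squares. Let $D=I+D_1\lambda+\dots+D_n\lambda^n$ have diagonal even coefficients, off-diagonal odd coefficients and invertible $D_n$. If $D(\lambda_j)\phi_j=0$ for all $j$, then (3) holds for the solution of (1) given by $R=R_0-\partial_xD_1$.*

We also use the standard formal diagonalization$^{[15]}$ at $\lambda=\infty$. The Lax pair has a formal solution $F\exp(J\lambda^2x+2J\lambda^4t)$ with $F=(I+W)\Delta$. Here $\Delta$ is an invertible diagonal power series in $1/\lambda$ with analytic coefficients. The off-diagonal series $W=O(1/\lambda)$ is found recursively from
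$$\lambda^2[J,W]=\lambda R+W_x-\lambda WRW. \tag{4}$$

**Lemma 1.** *If a matrix polynomial in $\lambda$ satisfies the first equation of (3) at one time $t_0$, it extends locally to a polynomial solution of both equations.*

*Proof.* At $t_0$ the series $C=F^{-1}DF_0$ satisfies $C_x=\lambda^2[J,C]$. Its highest off-diagonal coefficient must vanish, so $C$ is diagonal and independent of $x$. Hence $FCF_0^{-1}$ is a formal solution of both equations (3) that equals $D$ at $t_0$. By the second equation, all its $t$-derivatives at $t_0$ are polynomials in $\lambda$. The coefficients of negative powers are analytic in $t$, so they vanish. ∎

When $qr\not\equiv0$, put
$$T=-it,\qquad z=2i\lambda^2,\qquad p=-\frac{r_x}{r},\qquad \rho=\frac{qr}{2i}.$$
Then (1) gives
$$p_T=(p^2+2\rho p-p_x-2\rho_x)_x,\qquad \rho_T=(3\rho^2+2\rho p+\rho_x)_x. \tag{5}$$
For $\Psi=(\psi_1,\psi_2)^{\mathsf T}$ and $\chi=e^{i\lambda^2x+2i\lambda^4t}\psi_2$, the Lax pair becomes
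$$\chi_{xx}+(p-z)\chi_x+z\rho\chi=0,\qquad \chi_T=\chi_{xx}+2(p+\rho)\chi_x, \tag{6}$$
with $\psi_1/\psi_2=\chi_x/(\lambda r\chi)$.

By a **seed** we mean a solution of the form
$$q_0=(c_1x+c_2)e^{\theta},\qquad r_0=c_3e^{-\theta}, \tag{7}$$
where $\theta$ is a polynomial of degree at most two in $x$ and all coefficients depend on $t$. Any initial data of this form evolve locally within this form. For $c_3\neq0$, equations (5) reduce to four ordinary differential equations for the linear polynomials $p,\rho$. The function $r_0$ is then recovered from $(\log r_0)_T=-(p^2+2\rho p-p_x-2\rho_x)$. For $c_3=0$ the system is the free Schrödinger equation.

## 3 Transformation of Arbitrary Order

**Theorem 1.** *Every solution of (1) with rational intensity $qr\not\equiv0$ is, near a generic point, a DB transform of a seed (7).*

### 3.1 The poles

**Lemma 2.** *The function $p$ is rational in $x$. For generic $t$ the following hold.*

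(a) *The polynomial parts of $p$ and $\rho$ have the form $p^0=p_1x+p_0$ and $\rho^0=\rho_1x+\rho_0$.*

(b) *All poles of $p$ and $\rho$ are simple, with integer residues.*

(c) *For every $z$, all solutions of the first equation in (6) are meromorphic in $x\in\mathbb C$.*

(d) *The function $\rho(\rho+p)$ equals a polynomial minus a finite sum of terms $(x-x_j)^{-2}$.*

*Proof.* We restrict $t$ to a disc on which the poles move analytically and keep their orders.

Integrating the second equation of (5) shows that $2\rho p$ is a rational function plus $\sum_j\ell_j(t)\log(x-x_j)$, summed over the poles of $\rho$. Continuing $n$ times round $x_j$ replaces $p$ by $p+nh$, where $h=\pi i\ell_j/\rho$. The first equation of (5) holds for every $n$, and its $n^2$ term gives $(h^2)_x=0$. Since $\rho$ has a pole, it is not constant, so $\ell_j=0$. Thus $p$ is rational, and we shrink the disc again to accommodate its poles.

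Suppose the larger of the pole orders of $\rho$ and $p$, at a finite point or at infinity, is at least two. Let $a,b$ be their coefficients of that order. The quadratic terms dominate (5), so $b(b+2a)=a(3a+2b)=0$. This forces $a=b=0$, a contradiction. Hence (a) holds and all finite poles are simple.

Near a pole $X(T)$, write $\xi=x-X$, $\rho=a/\xi+\alpha+\cdots$ and $p=b/\xi+\beta+\cdots$. The $\xi^{-3}$ terms of (5) give
$$(b+1)(b+2a)=0,\qquad a(3a+2b-1)=0.$$
The $\xi^{-2}$ terms give
$$-bX_T=2(a+b)\beta+2b\alpha,\qquad -aX_T=2a\beta+(6a+2b)\alpha,$$
whence $a^2\beta=b(2a+b)\alpha$. There are therefore three types of pole:
$$(a,b)=(0,-1),\ \alpha=0;\qquad (a,b)=(1,-1),\ \alpha+\beta=0;\qquad (a,b)=(-1,2),\ \beta=0. \tag{8}$$
This proves (b).

The Frobenius exponents of (6) are $0$ and $1-b$. For $b=-1$, logarithms are absent when $z[a\beta+\alpha+za(a-1)]=0$. For $b=2$, they are absent when $\beta=z(1+a)$. Both conditions follow from (8), which proves (c).

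Finally, the principal part of $\rho(\rho+p)$ is $a(a+b)\xi^{-2}+[a\beta+(2a+b)\alpha]\xi^{-1}$. It vanishes for the first two types and equals $-\xi^{-2}$ for the third. ∎

### 3.2 Comparison at infinity

Fix a generic time $t_0$, and let $\theta$ be a polynomial with $\theta_x=p^0$. The vector $Y=e^{i\lambda^2x}\operatorname{diag}(\lambda r,1)\Psi$ satisfies
$$Y_x=LY,\qquad L=\begin{pmatrix}z-p&-z\rho\\1&0\end{pmatrix}. \tag{9}$$
Let $L^0$ be the same matrix with $p^0,\rho^0$ in place of $p,\rho$. It corresponds to the seed data $q_0=2i\rho^0e^\theta$, $r_0=e^{-\theta}$.

We recall the classical theory of an irregular singular point$^{[16,17]}$. Let $\hat Y$ be a formal fundamental matrix at $x=\infty$ whose two exponents differ by a term of degree $n/2$ in $x$. There are true fundamental matrices $Y_1,\dots,Y_{n+1}$, asymptotic to $\hat Y$ in consecutive overlapping sectors, with $Y_{k+1}=Y_k\Sigma_k$. The Stokes matrices $\Sigma_k$ are unipotent and alternately upper and lower triangular, with off-diagonal entries $s_k$. We start with an upper triangular one. If all solutions are single valued, then
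$$\Sigma_1\cdots\Sigma_n=\Gamma,\qquad\text{where }\hat Y(xe^{2\pi i})=\hat Y(x)\Gamma. \tag{10}$$

Suppose two systems with meromorphic solutions have the same exponential factors and the same Stokes matrices. Then $G=Y_k(Y^0_k)^{-1}$ is independent of $k$, meromorphic in $\mathbb C$ and of polynomial growth. Hence $G$ is rational and invertible, and
$$G_x=LG-GL^0. \tag{11}$$
We now show that this situation occurs for uncountably many $z$. Let $m\in\mathbb Z$ be the sum of the residues of $p$.

**Case 1: $p_1=\rho_1=0$.** For all but finitely many $z$, the roots $k_\pm$ of $k^2+(p_0-z)k+z\rho_0=0$ are distinct. Both systems have exponential factors $e^{k_\pm x}$. Here $n=2$ and $\Gamma$ is diagonal, so (10) forces $\Sigma_1=\Sigma_2=I$ for both.

**Case 2: $p_1=0$, $\rho_1\ne0$.** For $z\neq0$ the formal solutions of (6) are
$$e^{(z-p_0)x/2\pm Q}\,x^{-1/4-m/2}\big(1+O(x^{-1/2})\big).$$
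Here $Q=\frac23(-z\rho_1)^{1/2}x^{3/2}+cx^{1/2}$ depends only on $z,p^0,\rho^0$. After multiplying one column by $(-1)^m$, both systems have $\Gamma=-i\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Equation (10) with $n=3$ has the single solution $s_1=s_2=s_3=-i$.

**Case 3: $p_1\neq0$.** The formal solutions have leading terms
$$e^{\kappa zx}x^{\nu},\qquad e^{(1-\kappa)zx-\theta}x^{-\nu-1-m}, \tag{12}$$
where
$$\kappa=-\frac{\rho_1}{p_1},\qquad \nu=-\frac{z}{p_1}\big[\rho_0+\kappa p_0+\kappa(\kappa-1)z\big].$$
With $\mu=e^{2\pi i\nu}$, equation (10) for $n=4$ reads
$$1+s_1s_2=\mu,\qquad s_3=-s_1/\mu,\qquad s_4=-\mu s_2.$$
Rescaling a column of $\hat Y$ replaces $(s_1,s_2)$ by $(s_1/c,\,cs_2)$. If $\nu\not\equiv0$, then $\mu\neq1$ outside a countable set of $z$. For these $z$ the Stokes matrices of the two systems can be made equal.

**The exceptional case: $p_1\neq0$, $\nu\equiv0$.** Now $\kappa\in\{0,1\}$ and $s_1s_2=0$. Up to rescaling, $(s_1,s_2)$ is $(0,0)$, $(1,0)$ or $(0,1)$. Replace $Y$ by $e^{\kappa\theta}Y$, and change $L$ accordingly. The exponential factors become $1$ and $e^{zx-\vartheta}$, where $\vartheta=(1-2\kappa)\theta$. Replace $L^0$ by one of the matrices
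$$\begin{pmatrix}z-\vartheta_x&-\epsilon_1z\\ \epsilon_2&0\end{pmatrix},\qquad(\epsilon_1,\epsilon_2)=(0,0),\ (1,0),\ (0,1).$$
They correspond to the seed data $q_0=2i\epsilon_1e^\vartheta$, $r_0=\epsilon_2e^{-\vartheta}$, through $Y^0=e^{i\lambda^2x}\operatorname{diag}(\lambda e^{-\vartheta},1)\Psi_0$.

The first matrix has trivial Stokes matrices. For $z\neq0$ the other two do not, because a Gaussian has no primitive equal to a polynomial times that Gaussian. They have the exact solutions $(e^{zx-\vartheta},0)^{\mathsf T}$ and $(0,1)^{\mathsf T}$ respectively, so their Stokes matrices fix different columns. Thus all three possibilities are realized, and one of the three matrices matches $L$ for uncountably many $z$.

### 3.3 The Darboux matrix

In every case (11) has an invertible rational solution for uncountably many $z$. Its poles lie among those of $L$. Hence, for infinitely many $z$, it can be written with one fixed denominator and a numerator of bounded degree in $x$.

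For such matrices, (11) is a finite linear system with coefficients polynomial in $z$. Choose one of these values of $z$ at which the system has its generic rank. Every solution at this value is the specialization of a solution polynomial in $z$. We obtain $G\in\mathbb C(x)[z]^{2\times2}$ satisfying (11), with $\det G\not\equiv0$. Put
$$D=\lambda\operatorname{diag}(\lambda r,1)^{-1}\,G\,\operatorname{diag}(\lambda e^{-\theta},1). \tag{13}$$
In the exceptional case, replace $e^{-\theta}$ by $e^{-\vartheta}$ and multiply by $e^{-\kappa\theta}$.

Then $D$ is polynomial in $\lambda$ and satisfies the first equation of (3) at $t_0$. Evolving the seed and applying Lemma 1 completes the proof of Theorem 1. ∎

## 4 Mixed Rational Solutions

From now on $r=\bar q$ and $x,t$ are real, so that (1) reads
$$q_t+iq_{xx}+(|q|^2q)_x=0. \tag{14}$$
Its symmetries include translations, constant phases, the scalings $\sqrt c\,q(cx,c^2t)$ and the reflection $\bar q(-x,-t)$.

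### 4.1 Rogue waves on a chirped background

For $t>0$ we take the seed
$$q_0=t^{-1/2}e^{-iy^2/4t},\qquad y=x-\log t. \tag{15}$$
It is the DNLS counterpart of the familiar $t^{-1/2}$ solution of the NLS equation. It has $p=-iy/2t$ and $\rho=-i/2t$, so $\kappa=0$ and $\nu=-z$ in (12).

Let $P_n(\eta,t)=e^{it\partial_\eta^2}\eta^n$, a rescaled Hermite polynomial. It satisfies $P_n'=nP_{n-1}$ and $2itP_n''+\eta P_n'=nP_n$. In particular $P_n$ and $P_{n-1}$ have no common zero. For $n\geq1$ put
$$\lambda_n=e^{i\pi/4}\sqrt{n/2},\qquad A_n=P_{n-1}(y+2int,t),\qquad B_n=P_n(y+2int,t).$$
Substitution shows that $\chi=t^{-n}B_n$ solves both equations (6) at $z=-n$. So, up to scalar factors,
$$\phi_n=(-2i\lambda_ntq_0A_n,\ B_n)^{\mathsf T},\qquad \phi_n^\perp=(-\bar\phi_{n2},\ \bar\phi_{n1})^{\mathsf T}$$
are eigenfunctions at $\lambda_n$ and $\bar\lambda_n$ respectively.

Let $S$ be a finite set of positive integers. Form the columns $A=(A_j)$ and $B=(B_j)$, the matrix $\Lambda=\operatorname{diag}(j)$, and
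$$K_{jk}=\frac{B_j\bar B_k+2ijt\,A_j\bar A_k}{j+k}\quad(j,k\in S),\qquad \tau=\det K. \tag{16}$$

**Theorem 2.** *For every $S$, the determinant $\tau$ has no zero for $x\in\mathbb R$, $t>0$. The function*
$$q_S=q_0-2it\,\partial_x\big(q_0\,B^\dagger\Lambda^{-1}K^{-1}A\big) \tag{17}$$
*solves (14), with $q_\emptyset=q_0$, and it has the rational intensity*
$$|q_S|^2=\frac1t-4\,\partial_x\arg\tau. \tag{18}$$
*Moreover,*
$$\sup_x\big|\,t|q_S|^2-1\big|\le C_S\min(t^{1/2},t^{-1}),\qquad\int_{\mathbb R}\Big(|q_S|^2-\frac1t\Big)dx=0. \tag{19}$$

*Proof.* **Regularity.** From (16),
$$K-K^\dagger=2itAA^\dagger,\qquad \Lambda K+K\Lambda=BB^\dagger+2it\Lambda AA^\dagger.$$
Suppose $Kv=0$. The first identity gives $A^\dagger v=0$, and then $K^\dagger v=0$. The second gives $K\Lambda v=BB^\dagger v$. Multiplying by $v^\dagger$, we get $B^\dagger v=0$ and $K\Lambda v=0$.

Thus $\ker K$ is invariant under $\Lambda$. If it were nonzero, it would contain a coordinate vector, and then $A_k=B_k=0$ for some $k$. This is impossible.

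**The transformation.** Let $w=K^{-1}A$ and $\Pi=\prod_{k\in S}(1-z/k)$. Define
$$f=\Pi\Big(1-2itz\sum_k\frac{\bar A_kw_k}{z-k}\Big),\qquad g=-2itq_0\lambda\,\Pi\sum_k\frac{\bar B_kw_k}{z-k},\qquad D_S=\begin{pmatrix}f&g\\-g^*&f^*\end{pmatrix},$$
where $f^*(\lambda)=\overline{f(\bar\lambda)}$.

At $\lambda_j$ we have $(f,g)\phi_j=-2i\lambda_jtq_0\Pi\,(A-Kw)_j=0$. At $\bar\lambda_k$ the row $(f,g)$ is proportional to $(k\bar A_k,\ \bar\lambda_kq_0\bar B_k)$. This row annihilates $\phi_k^\perp$, because $2i\bar\lambda_k^2=k$ and $t|q_0|^2=1$. By conjugation, the second row of $D_S$ also annihilates both vectors.

The leading coefficient $d$ of $f$ is a nonzero constant times
$$1-2itA^\dagger K^{-1}A=\frac{\det K^\dagger}{\det K}=\frac{\bar\tau}{\tau}.$$
So the Proposition applies, with order $2|S|$, and gives (17) together with $r=\bar q_S$. The terms of orders $\lambda^{2|S|+1}$ and $\lambda^{2|S|}$ in (3) give $d_x/d=\frac i2(|q_S|^2-|q_0|^2)$. This is (18).

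**Localization.** Let $\sigma=\sum_{n\in S}n$. As a polynomial in $y$, $\tau$ has degree $2\sigma$. Its leading coefficient is the Cauchy determinant $c_S=\det[1/(j+k)]>0$.

Put $y=tu$. As $t\to\infty$, coefficient by coefficient,
$$t^{-2\sigma}\tau=c_S\prod_{n\in S}(u^2+4n^2)^n+O(1/t).$$
Hence $\arg\tau$ and $t\partial_x\arg\tau=\partial_u\arg\tau$ are $O(1/t)$ uniformly in $u$. The increment of $\arg\tau$ along $\mathbb R$ is a multiple of $2\pi$ and is continuous in $t$. It is therefore zero for all $t$.

Now put $y=\sqrt t\,u$. As $t\to0$, $t^{-\sigma}\tau$ tends to the determinant (16) formed with $t=1$, $A_j=P_{j-1}(u,1)$ and $B_j=P_j(u,1)$. This limit has degree $2\sigma$, and the regularity argument shows that it has no real zero. Hence $t\partial_x\arg\tau=O(\sqrt t)$ uniformly. This proves (19). ∎

For $S=\{1\}$, formula (17) becomes
$$q=-\frac{e^{-iy^2/4t}}{\sqrt t}\;\frac{(y^2+4t^2-2it)\big((y-2it)^2-2it\big)}{(y^2+4t^2+2it)^2},\qquad t|q|^2=1+\frac{16t^2y}{(y^2+4t^2)^2+4t^2}.$$
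The last denominator, plus or minus $16t^2y$, equals $(y^2-4t^2)^2+4t^2(2y\pm1)^2$. So $0\le t|q|^2\le2$. At $t=\frac14$ the intensity reaches twice the background at $y=\frac12$ and vanishes at $y=-\frac12$. The relative disturbance disappears as $|x|\to\infty$, as $t\to0$ and as $t\to\infty$.

### 4.2 All regular solutions with rational intensity

**Theorem 3.** *Let $q\not\equiv0$ be an analytic solution of (14) with rational intensity on $\mathbb R\times I$, where $I$ is an open interval. Exactly one of the following holds.*

(A) *$q=e^{i(kx-\omega t)}Z(x,t)$, with $k,\omega$ real and $Z$ rational in $(x,t)$.*

(B) *After a symmetry of (14), $q=q_S$ for a unique finite set $S$.*

*No $q_S$ is a DB transform of the zero solution or of a plane wave.*

We first examine the seed (15) at a fixed time. Let $\mathcal A$ be the algebra of matrices whose diagonal entries are rational in $x$, with upper entry in $q_0\mathbb C(x)$ and lower entry in $\bar q_0\mathbb C(x)$. It contains $M_0$ and the coefficients of $D_S$. It is closed under differentiation and Hermitian conjugation.

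Call a nonzero solution of $\Psi_x=M_0\Psi$, with $\lambda\ne0$, **special** if $\chi_x/\chi$ is rational. If $D\in\mathcal A[\lambda]$ satisfies $D_x=MD-DM_0$ and has rank one at some $\lambda\neq0$, its kernel there is spanned by a special solution.

**Lemma 3.**

(a) *A special solution exists only when $z$ is a nonzero integer, and it is then unique up to a factor.*

(b) *If $E\in\mathcal A[\lambda]$ satisfies $E_x=[M_0,E]$, then $E$ is scalar.*

(c) *If $D\in\mathcal A[\lambda]$ satisfies $D_x=MD-DM_0$ and $D(\cdot,\lambda_n)\not\equiv0$, then $\det D$ has at most a simple zero at $\lambda_n$.*

*Proof.* (a) The function $\chi$ is entire with rational logarithmic derivative, so it is a polynomial times the exponential of a polynomial. By (12), it is either a polynomial of degree $-z$, or $e^{zx-\theta}$ times a polynomial of degree $z-1$. For a given $z$ at most one of these is possible, and the corresponding formal solution is unique up to a factor.

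(b) The eigenvalues of $E$ do not depend on $x$. If $E$ were not scalar at a value with $z\notin\mathbb Z$, an eigenspace would be spanned by a special solution. This contradicts (a).

(c) Suppose the zero is multiple. Choose a column $h$ of $\operatorname{adj}D$ that is nonzero at $\lambda_n$. Since
$$(\operatorname{adj}D)_x=M_0\operatorname{adj}D-(\operatorname{adj}D)M,$$
the determinant $\det(h,\,h_x-M_0h)$ is a multiple of $\det D$. Hence $u=\lambda\bar q_0h_1/h_2$, which is rational in $x$, satisfies
$$u_x+u^2+(p-z)u+z\rho=O\big((z+n)^2\big),$$
with $p,\rho$ those of (15). By (a), $u=P_n'/P_n+(z+n)u_1+\cdots$, where the argument of $P_n$ is $\eta=y+2int$. The first order term gives
$$\big(e^{-i\eta^2/4t}P_n^2u_1\big)'=e^{-i\eta^2/4t}\big(P_nP_n'-\rho P_n^2\big).$$
The right side is entire, so $P_n^2u_1$ is a polynomial. Integrate along the line $\eta\in e^{-i\pi/4}\mathbb R$, on which the exponential is a decaying Gaussian. The left side gives zero. By Hermite orthogonality the right side gives $-\rho\int e^{-i\eta^2/4t}P_n^2\,d\eta\neq0$, a contradiction. ∎

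*Proof of Theorem 3.* Since $|q|^2\ge0$ on the whole line, Lemma 2 gives $\rho_1=0$ and $2i\rho_0\geq0$. Also $p+\bar p=-\rho_x/\rho=O(1/x)$, so $p^0$ has imaginary coefficients.

**No chirp: $p_1\equiv0$.** Expand $p$ and $\rho$ in powers of $1/x$. By (5), the time derivative of the coefficient of $x^{-j}$ is a polynomial in the coefficients of lower index. Thus $p_0,\rho_0$ are constant and all coefficients are polynomials in $t$. By Kronecker's Hankel determinant criterion, $p$ and $\rho$ are rational in $(x,t)$.

The residues of $p$ are integers. So $r=c(t)e^{-p_0x}Z_1$, where $Z_1$ is a quotient of monic polynomials in $x$ over $\mathbb C(t)$. Letting $x\to\infty$ in the equation for $r$ gives $c_t/c=i(p_0^2+2\rho_0p_0)$. This is (A).

In the remaining cases we fix a generic real $t_0$ with $p_1\ne0$. Alternative (A) is then excluded.

**Chirp on zero background: $\rho_0=0$.** A nonnegative rational function that tends to zero decays at an even order. Hence $\rho\sim cx^{-2l}$ with $c\neq0$ and $l\geq1$, and
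$$\rho(\rho+p)\sim cp_1x^{1-2l}.$$
By Lemma 2(d), this function must vanish identically or behave like a nonzero multiple of $x^{-2}$. So this case does not occur.

**Chirp on nonzero background: $\rho_0\neq0$.** Write $p^0=-i\gamma(x-x_1)$ and $2i\rho_0=I_0>0$. The reflection changes the sign of $\gamma$, and scaling sends $(\gamma,I_0)$ to $(c^2\gamma,cI_0)$. We may therefore arrange $I_0=2\gamma$. After translations, $t_0=1/I_0$ and $x_1=\log t_0$. Now $p^0,\rho^0$ are those of (15), and only a constant phase remains free.

Since $\nu=-z\not\equiv0$, formula (13), with $e^{-\theta}=\bar q_0$, gives a solution $D$ of $D_x=MD-DM_0$ at $t_0$. It lies in $\mathcal A[\lambda]$, because $r/\bar q_0$ is rational. Divide out all scalar polynomial factors in $\lambda$. Then $D$ vanishes for no value of $\lambda$, and by the parity of (13), $\det D$ is still even.

Put $D^*(\lambda)=D(\bar\lambda)^\dagger$. Since $M^*=-M$ and $M_0^*=-M_0$, Lemma 3(b) gives
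$$D^*D=\delta(\lambda)I.$$
Here $\delta$ is a real polynomial, independent of $x$ and positive for real $\lambda$. In particular the leading coefficient of $D$ is invertible. In the identity $D^*=(\delta/\det D)\operatorname{adj}D$, neither matrix vanishes for any $\lambda$. Hence $\det D$ is a constant multiple of $\delta$.

The zeros of $\det D$ are thus nonreal and symmetric under $\lambda\to-\lambda$ and $\lambda\to\bar\lambda$. By Lemma 3(a) and (c), they are simple and form a set
$$\{\pm\lambda_n,\ \pm\bar\lambda_n:\ n\in S\}$$
for some finite $S$. So $D$ and $D_S$ have the same degree, invertible leading coefficients and the same simple zeros of the determinant. By Lemma 3(a) they also have the same kernels.

It follows that $C=DD_S^{-1}$ is entire and bounded in $\lambda$, hence independent of $\lambda$. The equation $C_x=MC-CM_S$ shows that $C$ is constant and diagonal. Therefore $q=cq_S$ and $\bar q=c^{-1}\bar q_S$ at $t_0$, so $|c|=1$. Equation (14) determines all time derivatives from the data at $t_0$. By analyticity, $q=cq_S$ throughout.

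**Uniqueness of $S$.** Suppose $q_S=cq_{S'}$, and let $C$ be the corresponding constant diagonal matrix. By Lemma 3(b), $\operatorname{adj}(CD_{S'})D_S$ is scalar. Thus $D_S$ is a rational function of $\lambda$ times $CD_{S'}$. Neither matrix vanishes for any $\lambda$, so this function is constant. Comparing determinants gives $S=S'$.

**Plane wave seeds.** For the zero solution or a plane wave of wave number $k$, the nonscalar matrix $E=M-\frac k2J$ satisfies $E_x=[M,E]$. Suppose $D$ carried such a solution to $q_S$, and put $\tilde D=\operatorname{adj}(D_S)D$. Then $\tilde E=\tilde DE\operatorname{adj}\tilde D$ is a nonscalar polynomial solution of $\tilde E_x=[M_0,\tilde E]$.

As in Lemma 1, $\tilde E=(I+W)C(\lambda)(I+W)^{-1}$ with $C$ diagonal and independent of $x$. By (4), the coefficients of $W$ lie in $\mathcal A$. Hence $\tilde E\in\mathcal A[\lambda]$, which contradicts Lemma 3(b). ∎

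## 5 Comments and Discussion

The constant and plane wave seeds of references [4,5,11] are special cases of (7), with $c_1=0$ and $\theta$ linear. Theorem 1 shows that the full family (7) accounts for every nonzero rational intensity, including that of singular and unreduced solutions. Theorem 3 shows that the smaller family is not enough, even for regular solutions of the physical equation.

The waves $q_S$ are of mixed type. Their intensity is rational in $x$, but it also involves $\log t$, so an ansatz rational in $(x,t)$ cannot detect them. Unlike the higher order rogue waves on a plane wave, they have no continuous parameters apart from the symmetries. The reason is that the exponent $\nu=-2i\lambda^2$ varies with the eigenvalue. It is an integer only at isolated values, and Lemma 3(c) prevents any of these from being used twice.

Theorem 1 is a completeness statement, and a general DB transform of a seed need not have rational intensity. We have not classified solutions, such as breathers, whose intensity itself contains exponentials of $x$. The stability of the waves $q_S$ is also left open.
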